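# A Thermal Bound on Superradiance and the Echoes of Quantum Black Holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** A black hole (BH) whose horizon reflects with a Boltzmann factor would emit gravitational-wave echoes. The model is viable only if horizon absorption outweighs superradiant gain, which has so far been checked numerically for spins up to $a/M=0.998$. We prove it for every subextremal spin, every multipole, and scalar, electromagnetic and gravitational waves: the Kerr amplification factor obeys $1+Z<\exp[(m\Omega_H-\omega)/T_H]$ throughout the superradiant band. We also prove that the Hawking occupation number at the superradiant threshold is less than one. These results imply that the long-lived quasinormal modes (QNMs) are damped, and they allow us to determine the late echoes with controlled errors. The echoes approach Landau's distribution, evaluated at a complex argument, and their arrival times contain a $k\ln k$ drift. Their sum ends in a power-law tail at the horizon frequency, rather than the exponential decay predicted earlier.

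## I. Introduction

Quantum structure near a horizon could return part of a merger signal as delayed echoes [1]. Wang, Oshita and Afshordi [2,3] proposed the horizon reflectivity

$$
|R_{\rm wall}|^2=e^{-|\tilde\omega|/T_H},\qquad \tilde\omega=\omega-m\Omega_H, \tag{1}
$$

where $T_H$ and $\Omega_H$ are the temperature and angular velocity of the horizon. In Ref. [2] they derived the QNMs by treating the angular momentum barrier as a perfect mirror and the echo delay as constant. Summing these modes, they found Lorentzian echoes that fall first as $1/t$ and then exponentially.

A spinning object with a reflecting surface risks the ergoregion instability [4,5], because the barrier multiplies the energy of a superradiant wave by a factor $1+Z>1$. The standard stability criterion is $(1+Z)|R_{\rm wall}|^2<1$ [5,6]. Reference [2] checked it for sample spins. Oshita, Tsuna and Afshordi [6] checked it numerically for the gravitational $l=m=2$ mode up to $a/M=0.998$. Later waveform calculations adopt the model [7], and recent work still quotes this range of stability [8].

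On the rigorous side, $Z$ is known to be bounded uniformly in frequency and multipole, by constants that are not explicit [9,10]. Explicit greybody bounds also exist for scalars [11]. To our knowledge, none of these results gives the stability criterion. Our main result does.

**Theorem 1.** *Let $0<a<M$. Consider a massless field of spin $s\in\{0,1,2\}$, with $m\ge1$ and $l\ge\max(m,s)$. Then*

$$
1+Z_{slm}(\omega)<e^{|\tilde\omega|/T_H}\qquad\text{for }0<\omega<m\Omega_H . \tag{2}
$$

*Moreover, $Z$ is analytic at $\tilde\omega=0$, where*

$$
Z=-N\,\frac{\tilde\omega}{T_H}+O(\tilde\omega^2),\qquad 0<N<1 . \tag{3}
$$

Hawking radiation reaches infinity with occupation number $-Z/(e^{\tilde\omega/T_H}-1)$, so $N$ is this number at the superradiant threshold. Reference [6] found $N\simeq0.537$ for $s=l=m=2$ at $a/M=0.998$. According to that value, the exponent in (2) cannot be halved.

The proof continues the radial solutions around the horizon and uses a monotone current on a line in the complex $r$ plane. Such continuation is familiar from monodromy methods [12]. Extension through the horizons [13] and monotone currents on the real axis [14] appear in recent proofs of classical mode stability. The new steps are to recast equality in (2) as a boundary value problem on the complex line, and to construct a current that excludes it.

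Section II describes the wall. Sections III and IV apply Theorem 1 to the QNMs and the echoes. Section V proves the theorem, independently of these applications, and Sec. VI concludes. We use Planck units, with

$$
b=\sqrt{M^2-a^2},\quad r_\pm=M\pm b,\quad \Omega_H=\frac{a}{2Mr_+},\quad \kappa=2\pi T_H=\frac{b}{2Mr_+}.
$$

## II. Reflectivity of Quantum Black Holes

The near-horizon equation of Ref. [2] is

$$
\left(1-i\gamma\tilde\omega e^{-\kappa x}\right)\frac{d^2\psi}{dx^2}+\tilde\omega^2\psi=0,
$$

where $x$ is the tortoise coordinate and $\gamma>0$ sets the dissipation. Define

$$
z=-\frac{i\tilde\omega}{\pi T_H},\qquad \tau=\pi T_Ht,
$$

so that $e^{-i\tilde\omega t}=e^{z\tau}$. At real frequencies we write $z=-iv$.

The solution bounded at the horizon is ${}_2F_1\big(z/2,-z/2;1;-e^{\kappa x}/(\pi\gamma T_Hz)\big)$ [2,3]. Its large-argument expansion gives the ratio of outgoing to ingoing amplitudes:

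$$
R_{\rm wall}=(\pi\gamma T_Hz)^z\,g(z),\qquad 
g(z)=\frac{\Gamma(-z)\Gamma(z/2)\Gamma(1+z/2)}{\Gamma(z)\Gamma(-z/2)\Gamma(1-z/2)} . \tag{4}
$$

The function $g$ is analytic for $|{\rm Re}\,z|<1$, with $g(0)=1$ and $|g(-iv)|=1$. On the principal branch $|z^z|=e^{-\pi|v|/2}$ at $z=-iv$, which gives (1) for both signs of $\tilde\omega$.

The Boltzmann absorption and the logarithmic phase therefore come from the single function $z^z$, which has a branch point at $\tilde\omega=0$. The same pairing of absorption and dispersion is known for seismic waves [15]. We keep this function intact.

## III. Quasinormal Modes

Let $\Delta=(r-r_+)(r-r_-)$, $K=(r^2+a^2)\omega-am$ and $c=a\omega$. For $u=\Delta^{s/2}R$, the radial Teukolsky equation [16] reads

$$
(\Delta u')'+Qu=0,\qquad 
Q=\frac{[K-is(r-M)]^2}{\Delta}+4is\omega r-\lambda-s . \tag{5}
$$

Here $\lambda=A_{slm}+c^2-2mc$, and $A_{slm}$ is the angular separation constant. The combination $\lambda+s$ is even in $s$. For real $\omega$, complex conjugation therefore exchanges spin weights $s$ and $-s$.

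For real $\omega\ne0,m\Omega_H$, define solutions by

$$
\begin{aligned}
&u_{\rm up}\sim r^{-s-1}e^{i\omega x}, && u_{\rm down}\sim r^{s-1}e^{-i\omega x} &&(r\to\infty),\\
&u_{\rm out}\sim(r-r_+)^{i\alpha}, && u_{\rm in}\sim(r-r_+)^{-i\alpha} &&(r\to r_+),
\end{aligned}
\tag{6}
$$

with $\alpha=\tilde\omega/(2\kappa)-is/2$. Write

$$
u_{\rm in}=A_{\rm in}u_{\rm down}+A_{\rm out}u_{\rm up},\qquad \varrho_s=A_{\rm out}/A_{\rm in}.
$$

We use three published facts about classical Kerr scattering at these frequencies.

**(F1)** $A_{\rm in}\neq0$ for both signs of the spin weight. This is mode stability on the real axis [17].

**(F2)** For $s\ge0$, the Teukolsky–Starobinsky identities and flux formulas [18] give

$$
\varrho_s=\frac{|\mathcal C_s|^2}{(2\omega)^{4s}}\,\varrho_{-s},\qquad 
1+Z=\frac{|\mathcal C_s|^2}{(2\omega)^{4s}}\,|\varrho_{-s}|^2 ,
$$

where $\mathcal C_s$ is the Starobinsky constant and $\mathcal C_0=1$. Hence $1+Z=\varrho_s\overline{\varrho_{-s}}$. The sign of $Z$ is that of $-\omega\tilde\omega$.

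**(F3)** $Z\to0$ as $\omega\to0$ at fixed $a,s,l,m$ [19].

Let $R_{\rm BH}$ be the flux-normalized reflection amplitude of the barrier seen from inside, so that $|R_{\rm BH}|^2=1+Z$ [6]. The QNMs solve [2]

$$
G=1,\qquad G\equiv R_{\rm wall}R_{\rm BH}.
$$

Outside the superradiant band $Z<0$, and negative frequencies follow from the symmetry $(\omega,m)\to(-\omega,-m)$. Theorem 1 therefore gives the stability criterion for every multipole:

$$
|G|<1\qquad\text{for all real }\omega\ne0,\ m\Omega_H . \tag{7}
$$

For $s\neq0$, the phase of $R_{\rm BH}$ depends on the master variable on which the wall acts, and is part of the definition of the model. In the rest of this section and in Sec. IV we take $m\geq1$, and allow any choice for which $R_{\rm BH}$ is analytic near real $\omega\ne0$. Theorem 1 and Eq. (7) do not depend on this choice. Then

$$
G=(\gamma z)^zH(z),\qquad H=(\pi T_H)^z\,g\,R_{\rm BH},
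$$

where $H$ is analytic and independent of $\gamma$.

**Corollary 2.** *Fix $M,a,s,l,m$ and a compact interval $I\subset\mathbb R\setminus\{0\}$. There are $\eta,\gamma_0>0$ such that, for $\gamma<\gamma_0$, no QNM has ${\rm Re}\,\omega\in I$ and $0<{\rm Im}\,\omega\le\eta$.*

*Proof.* Choose $\eta$ so that $H$ is analytic on the closed rectangle, and put $z=\xi-iv$ with $\xi>0$. Since $|v|\,|\arg z|\ge\pi|v|/2-\xi$, on the rectangle we have

$$
{\rm Re}(z\ln z)\le-\frac{\pi|v|}{2}+\xi(1+\ln|z|)\le-\frac{\pi|v|}{2}+C_1\xi .
$$

Also $|H(z)|\le|H(-iv)|+C_2\xi$, and neither constant depends on $\gamma$. By (7) and continuity, $|G(-iv)|\le1$. Therefore

$$
|G(z)|\le\gamma^\xi e^{C_1\xi}(1+C_2\xi)\le\left(\gamma e^{C_1+C_2}\right)^\xi .
$$

This is less than one for $\gamma<\gamma_0=e^{-C_1-C_2}$. ∎

We next locate the modes nearest the threshold. By (3), $|H(-iv)|^2=1-\pi Nv+O(v^2)$. Expanding $\ln H$ at the origin gives

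$$
G=\exp\left[i\delta+z\ln z-\left(L+\frac{i\pi N}{2}\right)z+z^2q(z)\right]. \tag{8}
$$

Here $\delta\in[0,2\pi)$ and the analytic function $q$ are independent of $\gamma$. The real number $L$ equals $\ln(1/\gamma)$ plus a constant, and is about 90 for a stellar-mass BH with $\gamma\sim1$. Reference [2] finds $\delta=\pi$ for scalar and gravitational waves.

Fix an integer $n$ with $\beta=2\pi n-\delta\neq0$, and let $\sigma={\rm sgn}\,\beta$. Let $\ell_n$ be the large root of $\ell_n=L+\ln(\ell_n/|\beta|)$. Setting the exponent in (8) equal to $2\pi in$, with $z=-i\beta\zeta/\ell_n$, gives

$$
\zeta=\left[1+\frac{i\pi(\sigma+N)/2-\ln\zeta-zq(z)}{\ell_n}\right]^{-1}.
$$

For large $L$, the right side is a contraction of the disk $|\zeta-1|\le1/2$, with fixed point $1+O(1/\ell_n)$. One more substitution yields

$$
\tilde\omega_n=\frac{\pi T_H\beta}{\ell_n}\left[1-\frac{i\pi(\sigma+N)}{2\ell_n}+O(\ell_n^{-2})\right]. \tag{9}
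$$

With $N=0$ and echo delay $\ell_n/(\pi T_H)$, this is the spectrum of Ref. [2]. The barrier multiplies the damping rates by $1+N$ above the threshold and by $1-N$ below it. These factors are implicit in the real-frequency estimate of Ref. [6]. Theorem 1 shows that both are always positive.

## IV. Real Time Echoes

Following Ref. [2], the $k$-th echo is $h_k(t)=e^{-im\Omega_Ht}\psi_k(\tau)$, where

$$
\psi_k(\tau)=\frac1{2\pi}\int S(v)\,G(-iv)^k\,e^{-iv\tau}\,dv . \tag{10}
$$

The spectrum $S$ encodes the initial data and does not depend on $\gamma$. We take it to be smooth and compactly supported in $\omega>0$, as after a smooth band-pass filter. Near the threshold let

$$
S=S_jz^j+O(|z|^{j+1}),\qquad S_j\ne0 .
$$

The "inside" initial condition of Ref. [2] has $j=0$. Sources that include a transmission factor vanishing at the threshold [8] have $j\ge1$.

### A. Shape of the individual echoes

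Landau's distribution [20] is

$$
\Lambda(X)=\frac1{2\pi}\int_{-\infty}^{\infty}e^{z\ln z+Xz}\,dv,\qquad z=-iv .
$$

This integral and its derivatives converge absolutely for $|{\rm Im}\,X|<\pi/2$.

**Theorem 3.** *Let $X=\tau/k-L-\ln k$. As $k\to\infty$, uniformly in real $\tau$ and in $\gamma$,*

$$
\psi_k(\tau)=\frac{S_j\,e^{ik\delta}}{k^{j+1}}\left[\Lambda^{(j)}\!\left(X-\frac{i\pi N}{2}\right)+O(k^{-1})\right]. \tag{11}
$$

*Proof.* We adapt the Fourier proof of local limit theorems for stable laws [21]. Since $N<1$, we can choose $v_0>0$ so that (8) holds and $|vq|\le\pi(1-N)/4$ for $|v|\le v_0$.

On the rest of the support of $S$, Eq. (7) bounds $|G|$ by a constant below one that is independent of $\gamma$. That part of (10) is exponentially small in $k$.

For $|v|\le v_0$, put $v=v'/k$ and $z'=-iv'$. The contribution becomes

$$
\frac{e^{ik\delta}}{2\pi k}\int_{|v'|\le kv_0} S(v'/k)\,e^{z'^2q(z'/k)/k}\;e^{z'\ln z'+(X-i\pi N/2)z'}\,dv'.
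$$

The last exponential has modulus at most $e^{-\pi(1-N)|v'|/2}$. The remaining factors satisfy

$$
\left|S(v'/k)\,e^{z'^2q/k}-S_j\frac{z'^j}{k^j}\right|\le
\frac{C\left(|v'|^{j+1}+|v'|^{j+2}\right)}{k^{j+1}}\,e^{\pi(1-N)|v'|/4}.
$$

Replacing them by $S_jz'^j/k^j$ thus changes $\psi_k$ by $O(k^{-j-2})$. Extending the integral to all $v'$ adds an exponentially small error and gives (11). ∎

For $j=0$, the individual echoes keep their $1/k$ amplitude law at arbitrarily large $k$, beyond the first twenty or so for which the summed signal shows it [2]. Their widths grow as $k$, and they peak at

$$
t_k=\frac{k\,[L+\ln k+O(1)]}{\pi T_H}.
$$

The Lorentzian of Ref. [2] is recovered by setting $N=0$ and replacing $z\ln z$ by its real part. Both omitted terms are of the same order as the one retained.

### B. Late-time behavior of the sum

**Theorem 4.** *If $\delta\ne0$, then for fixed $\gamma$ and $\tau\to+\infty$,*

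$$
\sum_{k\ge1}\psi_k(\tau)=\frac{(-1)^{j+1}(j+1)!\,S_j}{4\sin^2(\delta/2)\;\tau^{j+2}}+O\!\left(\frac{\ln^2\tau}{\tau^{j+3}}\right). \tag{12}
$$

*Proof.* By (7) and $G(0)=e^{i\delta}\ne1$, the function $1-G$ is bounded away from zero on the support of $S$. The partial sums of $\sum G^k$ are therefore uniformly bounded. By dominated convergence, the left side of (12) is the Fourier transform of $SG/(1-G)$.

This function is compactly supported and smooth except at $v=0$. Near that point, (8) gives $G/(1-G)=\Phi(z,z\ln z)$, where $\Phi$ is analytic in both arguments and

$$
\partial_2\Phi(0,0)=\frac{e^{i\delta}}{(1-e^{i\delta})^2}=-\frac1{4\sin^2(\delta/2)} .
$$

Hence

$$
\frac{SG}{1-G}=S\,\Phi(z,0)-\frac{S_j\,z^{j+1}\ln z}{4\sin^2(\delta/2)}+E(v),
$$

with $|E^{(n)}(v)|\le C_n|v|^{j+2-n}\ln^2|v|$ for small $v\neq0$. Localize these terms with a fixed smooth cutoff. All smooth pieces have rapidly decreasing transforms.

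For $\tau>0$, the distributional transform of $\ln z$ is $-1/\tau$. That of $z^{j+1}\ln z$ is therefore $(-1)^j(j+1)!\,\tau^{-j-2}$. Repeated integration by parts shows that the cutoff changes this by a rapidly decreasing function.

Finally, split $E$ smoothly at $|v|\sim1/\tau$. Bound the inner part directly, and integrate the outer part by parts $j+4$ times. Each contributes $O(\tau^{-j-3}\ln^2\tau)$. ∎

The gravitational-wave setting of Ref. [2] has $j=0$, $\delta=\pi$ and $S=\pi T_H\hat h_0$, where $\hat h_0(\omega)=\int h_0\,e^{i\omega t}dt$ is the spectrum of the main event. Equation (12) becomes

$$
h(t)\sim-\frac{\hat h_0(m\Omega_H)}{4\pi T_H}\,\frac{e^{-im\Omega_Ht}}{t^2}. \tag{13}
$$

The coefficient depends on neither $\gamma$ nor $N$. A sum over QNMs misses this term because it comes from the branch point in (4), so the exponential decay of Ref. [2] can only be an intermediate stage. The tail is very faint: for $L\simeq90$, the right side of (13) is a few times $10^{-9}|S_0|$ at the hundredth echo.

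## V. Ergoregion Instability

We now prove Theorem 1. Throughout, $s\in\{0,1,2\}$, $m\ge1$ and $\omega>0$.

### A. The Boltzmann factor from continuation around the horizon

Continue $u_{\rm up}$ from $r>r_+$ into the upper half of the complex $r$ plane, and $u_{\rm down}$ into the lower half. Neither open half-plane contains a singularity of (5).

By the standard theory of irregular singular points [22], the expansions at infinity in (6) and their derivatives remain valid for $0\le\arg r\le\pi/2$ and $-\pi/2\le\arg r\le0$, respectively. Thus $u_{\rm up}$ decays exponentially as $r\to M+i\infty$, and $u_{\rm down}$ does so as $r\to M-i\infty$.

Both continuations reach the interval $r_-<r<r_+$. Consider the Wronskian

$$
\Delta\left(u_{\rm up}u_{\rm down}'-u_{\rm up}'u_{\rm down}\right).
$$

Let $W_{\rm int}$ be its constant value on this interval. Its value on $r>r_+$ is $W_{\rm ext}=-2i\omega$. Define

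$$
D(\omega)=(-1)^s\,W_{\rm int}/W_{\rm ext}.
$$

The angular eigenvalues are simple for real $c$, so $\lambda$ is analytic in $\omega$. The solutions normalized at infinity are then analytic in $\omega$ too. Hence $D$ is analytic near every $\omega>0$, including $m\Omega_H$.

**Lemma 5.** *For $\chi=\tilde\omega/T_H\neq0$,*

$$
D=\frac{(1+Z)e^{\chi/2}-e^{-\chi/2}}{Z}. \tag{14}
$$

*Proof.* The complex conjugate of $u_{\rm in}$ for spin weight $-s$ is $u_{\rm out}$ for spin weight $s$. Therefore

$$
u_{\rm out}=B_{\rm in}u_{\rm up}+B_{\rm out}u_{\rm down},
$$

where $B_{\rm in},B_{\rm out}$ are the conjugates of $A_{\rm in},A_{\rm out}$ for spin weight $-s$. By (F1) and (F2),

$$
\frac{A_{\rm out}B_{\rm out}}{A_{\rm in}B_{\rm in}}=1+Z\neq1 .
$$

Inverting the two connection formulas gives, up to a common nonzero factor,

$$
u_{\rm up}\propto A_{\rm in}u_{\rm out}-B_{\rm out}u_{\rm in},\qquad 
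u_{\rm down}\propto B_{\rm in}u_{\rm in}-A_{\rm out}u_{\rm out}.
$$

Passing above $r_+$ turns $(r-r_+)^{\pm i\alpha}$ into $e^{\mp\pi\alpha}|r-r_+|^{\pm i\alpha}$. Passing below gives the reciprocal factors. The Frobenius pair with leading terms $|r-r_+|^{\pm i\alpha}$ has Wronskian $-4ib\alpha$ on both sides of $r_+$. It follows that

$$
\frac{W_{\rm int}}{W_{\rm ext}}=\frac{A_{\rm in}B_{\rm in}e^{-2\pi\alpha}-A_{\rm out}B_{\rm out}e^{2\pi\alpha}}{A_{\rm in}B_{\rm in}-A_{\rm out}B_{\rm out}} .
$$

Since $e^{2\pi\alpha}=(-1)^se^{\chi/2}$, this is (14). ∎

Superradiant gain thus balances Boltzmann absorption exactly when $D=0$. To exclude this, we first need a bound on the separation constant.

### B. The angular eigenvalue

**Lemma 6.** *For $0<\omega\le m\Omega_H$, the number $F=A_{slm}+s(s+1)+c^2$ satisfies*

$$
F>\left(s-\tfrac12\right)^2+\frac{s^2}{5}. \tag{15}
$$

*Proof.* With $\mu=\cos\theta$, the angular Teukolsky equation says that $F$ is an eigenvalue of

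$$
\mathcal H=-\partial_\mu(1-\mu^2)\partial_\mu+\frac{(m+s\mu)^2}{1-\mu^2}+s^2+c^2(1-\mu^2)+2cs\mu .
$$

Let $l_0=\max(m,s)$ and $l_1=\min(m,s)$. At $c=0$ the ground state is

$$
Y=(1-\mu)^{(m+s)/2}(1+\mu)^{|m-s|/2},
$$

with eigenvalue $l_0(l_0+1)$. It obeys $(1-\mu^2)Y'/Y=-l_1-l_0\mu$. For $f=Ye^{-\nu\mu}$ we then find

$$
\frac{\mathcal Hf}{f}=l_0(l_0+1)-2\nu l_1+(c^2-\nu^2)(1-\mu^2)+2\left[cs-\nu(l_0+1)\right]\mu .
$$

Choose $\nu=cs/(l_0+1)$, so that $0\le\nu\le c$. Then $\mathcal Hf\ge[l_0(l_0+1)-2\nu l_1]f$. Pairing this inequality with the positive ground state of $\mathcal H$, as in Barta's method [23], shows that every eigenvalue is at least $l_0(l_0+1)-2\nu l_1$.

In the band, $c\le ma^2/(r_+^2+a^2)<l_0/2$. Since $l_1\le s$,

$$
F\ge l_0(l_0+1)-\frac{s^2l_0}{l_0+1}.
$$

The right side increases with $l_0\ge\max(1,s)$. For $s=0,1,2$ its minima are $2$, $3/2$ and $10/3$. These exceed the corresponding values $1/4$, $9/20$ and $61/20$ required by (15). ∎

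### C. A monotone current

**Lemma 7.** *$D(\omega)\ne0$ for $0<\omega\le m\Omega_H$.*

*Proof.* Suppose $D=0$. The two continuations are then proportional between the horizons. They join into a nonzero solution $u$ on the line ${\rm Re}\,r=M$ that decays exponentially at both ends.

Set

$$
\epsilon=2M\omega>0,\qquad p=b\omega>0,\qquad y=-\tilde\omega/\kappa\ge0,\qquad \rho=r-M .
$$

Then $b(\epsilon+y)=am-2M^2\omega$ and $K=\omega\Delta+\epsilon\rho-b(\epsilon+y)$. Expanding (5) gives

$$
Q=\omega^2\Delta+2\omega(\epsilon+is)\rho+\frac{[(\epsilon-is)\rho-b(\epsilon+y)]^2}{\Delta}+\epsilon^2+2is\epsilon+s^2-F .
$$

Parametrize the line by $\rho=ib\tan\phi$ with $|\phi|<\pi/2$, and let a dot denote $d/d\phi$. On the line, $\Delta=-b^2\sec^2\phi$ and $\Delta\,d/dr=ib\,d/d\phi$. With

$$
w=y\cos\phi-s\sin\phi,
$$

the radial equation becomes $\cos^2\!\phi\;\ddot u=Vu$, where

$$
V=-Q=p^2\sec^2\phi+2p(s-i\epsilon)\tan\phi+\left(w+\epsilon e^{-i\phi}\right)^2-\epsilon^2-2is\epsilon-s^2+F .
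$$

We have

$$
{\rm Re}\left\{e^{i\phi}\left[(w+\epsilon e^{-i\phi})^2-\epsilon^2-2is\epsilon\right]\right\}
=w^2\cos\phi+2\epsilon(w+s\sin\phi)=(w^2+2\epsilon y)\cos\phi .
$$

Consequently ${\rm Re}(e^{i\phi}V)=P\cos\phi$, with

$$
P=F-s^2+w^2+2\epsilon y+p^2+p(p+2\epsilon)\tan^2\phi+2ps\tan\phi . \tag{16}
$$

Now define the real current

$$
J={\rm Re}\left(e^{i\phi}\,\bar u\,\dot u\right)-w|u|^2 .
$$

Differentiating and using the radial equation gives

$$
\cos\phi\;\dot J=\cos^2\!\phi\,|\dot u|^2+\cos\phi\;{\rm Re}\left[(ie^{i\phi}-2w)\,\bar u\,\dot u\right]+(P-\dot w\cos\phi)|u|^2 .
$$

Completing the square,

$$
\cos\phi\;\dot J=\left|\cos\phi\;\dot u-\left(w+\tfrac i2e^{-i\phi}\right)u\right|^2+U|u|^2, \tag{17}
$$

where

$$
U=P-\dot w\cos\phi-w^2-w\sin\phi-\tfrac14 .
$$

Since $-\dot w\cos\phi-w\sin\phi=s$, Eq. (16) gives

$$
U=F-\left(s-\tfrac12\right)^2+2\epsilon y+p^2+p(p+2\epsilon)\tan^2\phi+2ps\tan\phi .
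$$

Minimizing over $\tan\phi$ shows that the last two terms together are at least

$$
-\frac{s^2p}{p+2\epsilon}=-\frac{s^2b}{b+4M}\ge-\frac{s^2}{5}.
$$

Because $y\ge0$, Lemma 6 implies $U>0$ everywhere. By (17), $J$ is nondecreasing, and it increases strictly wherever $u\neq0$. But exponential decay forces $J\to0$ at both ends of the line. This is a contradiction. ∎

### D. Proof of Theorem 1

By (14) and continuity, $D$ is real on $(0,m\Omega_H]$. By Lemma 7 it has a fixed sign there.

As $\omega\to0^+$, facts (F2) and (F3) give $Z\to0^+$, while $\chi\to-m\Omega_H/T_H<0$. Equation (14) then gives $D\to-\infty$. Hence $D<0$ on all of $(0,m\Omega_H]$.

Inside the band $Z>0$, so (14) implies $(1+Z)e^{\chi/2}<e^{-\chi/2}$. This is (2).

Near the threshold, solving (14) for $Z$ gives

$$
Z=-\frac{2\sinh(\chi/2)}{e^{\chi/2}-D}.
$$

The denominator is analytic and exceeds one at $\chi=0$. Thus $Z$ is analytic there, and (3) holds with

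$$
N=\frac1{1-D(m\Omega_H)}\in(0,1).
$$

This completes the proof. ∎

## VI. Conclusion

The superradiant gain of a Kerr BH is strictly smaller than the inverse Boltzmann factor at its own Hawking temperature. A Boltzmann horizon therefore satisfies the ergoregion stability criterion for every subextremal spin and every scalar, electromagnetic or gravitational multipole. The same holds for any passive wall that absorbs more strongly in the superradiant band.

The companion inequality $N<1$ keeps the damping rates in (9) positive and controls the late echoes. It leads to the Landau profile (11) in place of the Lorentzian of Ref. [2]. In the setting of that work, the final decay is the $t^{-2}$ tail (13).

These results concern linear, separated perturbations. The statements about complex frequencies apply near the real axis and for sufficiently long echo delays. Modes far from that axis, nonlinear initial data and backreaction lie outside our analysis.
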